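\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\title[Cluster tilting in singularity categories]{A short proof that singularity categories inherit $d\mathbb{Z}$-cluster tilting subcategories}
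\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvamme showed that a $d\bZ$-cluster tilting subcategory $\cM$ of an exact category with enough projectives induces a $d\bZ$-cluster tilting subcategory of the singularity category. We give a short proof, based on describing the induced subcategory by the vanishing of morphisms to high shifts of $\cM$. It uses neither left triangulated categories nor stabilization, and it needs no formula for the morphism spaces of the singularity category. It also shows that the $d\bZ$-condition is only needed in large degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher Auslander--Reiten theory, which goes back to Iyama \cite{Iya07}, studies an exact or triangulated category through a $d$-cluster tilting subcategory. Following \cite{IJ17}, such a subcategory is called $d\bZ$-cluster tilting if its self-extensions occur only in degrees divisible by $d$. In a triangulated category these subcategories are $(d+2)$-angulated \cite{GKO13}, which is one reason to look for ways of constructing them.

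Suppose that $\Lambda$ is a finite-dimensional algebra and that $\cM\subset\md\Lambda$ is $d\bZ$-cluster tilting. The objects $M[di]$, with $M\in\cM$ and $i\in\bZ$, are natural candidates for the generators of a $d$-cluster tilting subcategory of $D^b(\md\Lambda)$. This works in global dimension $d$ \cite{Iya11}, but not in general \cite{JK16}. Kvamme discovered that it always works in Buchweitz's singularity category $D^b(\md\Lambda)/\perf\Lambda$ \cite{Buc86}, and he proved the following more general statement.

\begin{Theorem}[{\cite[Theorem 1.2]{Kva21}}]\label{main}
Suppose that $\cM$ is a $d\bZ$-cluster tilting subcategory of an exact category $\cE$ with enough projectives $\cP$. Then
\[
\cU=\{X\in K^{-,b}(\cP)/K^b(\cP)\mid Z^{di}(X)\in\cM\text{ for all }i\ll0\}
\]
is $d\bZ$-cluster tilting in the singularity category $K^{-,b}(\cP)/K^b(\cP)$.
\end{Theorem}

See \cite{HKV22} for an application to Nakayama algebras. The proof in \cite{Kva21}, which is the only one we know of, starts from the left triangulated structure of the stable category $\underline{\cE}$ \cite{BM94}. It introduces a notion of cluster tilting for left triangulated categories and compares it with the usual notions for exact and for triangulated categories. This property is then carried over to Heller's stabilization of $\underline{\cE}$ \cite{Hel68}, which is identified with the singularity category by a theorem of Keller and Vossieck \cite{KV87}.

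Our proof replaces all of these steps by one observation: a complex $X$ lies in $\cU$ if and only if
\begin{equation}\label{criterion}
\Hom_{K^{-,b}(\cP)}(X,\cM[m])=0\quad\text{for all }m\gg0\text{ with }m\not\equiv1\pmod d.
\end{equation}
This condition is formulated in the homotopy category, but bounded complexes are invisible to it. It is therefore preserved by isomorphisms and retracts in the singularity category. In particular, it is inherited by the apex of any roof starting in $\cU$, and rigidity of $\cU$ follows at once. Thus the morphism spaces of the singularity category never have to be described.

The remaining ingredients are known, and we include their short proofs. Truncating complexes as in Lemma \ref{truncation} is standard, see \cite{Buc86,KV87}. Lemma \ref{resolution} is Iyama's resolution argument \cite[Section 2.2]{Iya07}. The final step is the usual way of recognizing a cluster tilting subcategory from a decomposition of the ambient category, see \cite{IY08,Bel15} and \cite[Section 5]{Kva21}. Condition \eqref{criterion} resembles the characterization of perfect complexes by vanishing of high extensions \cite{Orl06}, and the quotient of a product by a direct sum in Lemma \ref{retracts} is a device familiar from Tate--Vogel cohomology \cite{Goi92}.

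The $d\bZ$-condition enters the argument only once, and only in large degrees. This gives the following slight extension of the theorem.

\begin{Corollary}\label{eventual}
Let $\cM$ be $d$-cluster tilting in an exact category $\cE$ with enough projectives. Assume that each $M\in\cM$ satisfies $\Ext^i_\cE(M,\cM)=0$ for all sufficiently large $i\notin d\bZ$, where the bound may depend on $M$. Then the objects isomorphic to some $M[di]$, with $M\in\cM$ and $i\in\bZ$, form a $d\bZ$-cluster tilting subcategory of the singularity category of $\cE$.
\end{Corollary}

The paper is organized as follows. Sections \ref{sec singularity} and \ref{sec cluster} fix notation for singularity categories and cluster tilting subcategories, and each contains one standard lemma. In Section \ref{sec proof} we establish \eqref{criterion} and deduce Theorem \ref{main} and Corollary \ref{eventual}.

\section{Singularity categories}\label{sec singularity}

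Throughout, $d$ is a positive integer, subcategories are full, and $\cE$ is an exact category with enough projectives $\cP$. Our reference for exact categories is \cite{Bue10}. We do not assume that $\cE$ is idempotent complete, even weakly.

\begin{Definition}
Let $\cK=K^{-,b}(\cP)$ be the homotopy category of right bounded complexes $X$ over $\cP$ which are exact in low degrees. This means that for $n\ll0$ the kernel $Z^n(X)$ of $X^n\to X^{n+1}$ exists, and the differential induces an exact sequence
\[
0\to Z^{n-1}(X)\to X^{n-1}\to Z^n(X)\to0.
\]
The \emphbf{singularity category} of $\cE$ is the Verdier quotient $\cS=\cK/K^b(\cP)$. It has the same objects as $\cK$.
\end{Definition}

We regard an object $E\in\cE$ as an object of $\cK$ by choosing a projective resolution. Thus $E[m]$ is a complex concentrated in degrees $\leq-m$. We use three textbook facts. The first comes from the comparison theorem and the horseshoe lemma \cite[Section 12]{Bue10}. The other two hold for any Verdier quotient \cite[Sections 3 and 4]{Kra10}.
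\begin{enumerate}
\item[(S1)] For $E,F\in\cE$ and $j\geq0$ we have $\Hom_\cK(E,F[j])\cong\Ext^j_\cE(E,F)$. An exact sequence $0\to E'\to E\to E''\to0$ gives a triangle $E'\to E\to E''\to E'[1]$ in $\cK$.
\item[(S2)] Every morphism $X\to Y$ in $\cS$ can be written as $f\circ s^{-1}$, where $s\colon X'\to X$ and $f\colon X'\to Y$ are morphisms in $\cK$ and $s$ becomes invertible in $\cS$.
\item[(S3)] A cohomological functor on $\cK$ which vanishes on $K^b(\cP)$ factors through the quotient functor $\cK\to\cS$.
\end{enumerate}

\begin{Lemma}\label{truncation}
Let $X\in\cK$. For all $n\ll0$ there is a morphism
\[
t_n\colon X\to Z^n(X)[1-n]
\]
in $\cK$ which becomes invertible in $\cS$, and which induces isomorphisms
\[
\Ext^j_\cE(Z^n(X),E)\cong\Hom_\cK(X,E[j+1-n])\quad\text{for all }E\in\cE\text{ and }j\geq1.
\]
\end{Lemma}

\begin{proof}
Brutal truncation gives a triangle
\[
X^{\geq n}\to X\xrightarrow{t_n}X^{<n}\to X^{\geq n}[1].
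\]
For $n\ll0$ the complex $X^{<n}$ is a projective resolution of $Z^n(X)$ ending in degree $n-1$, so $X^{<n}\cong Z^n(X)[1-n]$. Since $X^{\geq n}$ is bounded, $t_n$ is invertible in $\cS$. Both $X^{\geq n}$ and $X^{\geq n}[1]$ lie in degrees $\geq n-1$, while $E[j+1-n]$ lies in degrees $\leq n-2$. Hence $\Hom_\cK(-,E[j+1-n])$ vanishes on the outer terms of the triangle and sends $t_n$ to an isomorphism. Now apply (S1).
\end{proof}

\section{Cluster tilting subcategories}\label{sec cluster}

Let $\cM$ be a subcategory of an additive category $\cC$. A morphism $M\to C$ with $M\in\cM$ is a \emphbf{right $\cM$-approximation} if every morphism from an object of $\cM$ to $C$ factors through it. Left approximations are defined dually, and $\cM$ is \emphbf{functorially finite} if every object has approximations of both kinds. When $\cC$ is triangulated, $\Ext^j_\cC(C,C')$ stands for $\Hom_\cC(C,C'[j])$.

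\begin{Definition}\label{def ct}
A subcategory $\cM$ of an exact or triangulated category $\cC$ is \emphbf{$d$-cluster tilting} if it is functorially finite and
\begin{align*}
\cM&=\{C\in\cC\mid\Ext^j_\cC(C,\cM)=0\text{ for }0<j<d\}\\
&=\{C\in\cC\mid\Ext^j_\cC(\cM,C)=0\text{ for }0<j<d\}.
\end{align*}
In the exact case, every object $C$ must also admit an admissible epimorphism $M\to C$ and an admissible monomorphism $C\to M'$ with $M,M'\in\cM$. A $d$-cluster tilting subcategory is \emphbf{$d\bZ$-cluster tilting} if $\Ext^j_\cC(\cM,\cM)=0$ whenever $j\notin d\bZ$.
\end{Definition}

For subcategories $\cX$ and $\cY$ of a triangulated category, $\cX*\cY$ consists of the objects $C$ occurring in a triangle $X\to C\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$. This operation is associative by the octahedral axiom \cite[Lemme 1.3.10]{BBD82}.

\begin{Lemma}\label{resolution}
If $\cM$ is $d$-cluster tilting in $\cE$, then every $E\in\cE$ belongs to the subcategory $\cM*\cM[1]*\cdots*\cM[d-1]$ of $\cK$.
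\end{Lemma}

\begin{proof}
Every $F\in\cE$ has a right $\cM$-approximation which is an admissible epimorphism. Indeed, take any right approximation $M\to F$ and an admissible epimorphism $M'\to F$ with $M'\in\cM$, and form the composite of admissible epimorphisms $M\oplus M'\to M\oplus F\to F$. Starting from $E_0=E$, we can therefore choose exact sequences
\[
0\to E_{r+1}\to M_r\to E_r\to0\qquad(0\leq r\leq d-2)
\]
in which $M_r\to E_r$ is a right $\cM$-approximation.

We claim that $\Ext^j_\cE(\cM,E_r)=0$ for $1\leq j\leq r\leq d-1$, and argue by induction on $r$. For $M\in\cM$ and $1\leq j\leq r+1\leq d-1$ there is an exact sequence
\[
\Ext^{j-1}_\cE(M,M_r)\to\Ext^{j-1}_\cE(M,E_r)\to\Ext^j_\cE(M,E_{r+1})\to0,
\]
because $\Ext^j_\cE(M,M_r)=0$. The first map is surjective: for $j=1$ by the approximation property, and for $j>1$ because its target is zero by induction. The claim follows, and in particular $E_{d-1}\in\cM$. The triangles $M_r\to E_r\to E_{r+1}[1]\to M_r[1]$ provided by (S1) now give the result.
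\end{proof}

\section{Cluster tilting in singularity categories}\label{sec proof}

Fix a $d$-cluster tilting subcategory $\cM$ of $\cE$, and define $\cU\subset\cS$ as in Theorem \ref{main}. It is clear from the definition that $\cU$ is closed under finite direct sums and that $\cU[d]=\cU$. Put
\[
I=\{m>0\mid m\not\equiv1\pmod d\}.
\]

\begin{Lemma}\label{orthogonal}
A complex $X\in\cK$ lies in $\cU$ if and only if $\Hom_\cK(X,\cM[m])=0$ for all but finitely many $m\in I$.
\end{Lemma}

\begin{proof}
Let $i\ll0$. By Definition \ref{def ct} and Lemma \ref{truncation},
\[
Z^{di}(X)\in\cM\iff\Hom_\cK(X,\cM[j+1-di])=0\text{ for }0<j<d.
\]
As $i$ runs through the integers below a given bound and $0<j<d$, the number $j+1-di$ runs through all large elements of $I$.
\end{proof}

\begin{Lemma}\label{retracts}
If $X$ is a retract in $\cS$ of an object $U\in\cU$, then $X\in\cU$. In particular, $\cU$ is closed under isomorphisms in $\cS$.
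\end{Lemma}

\begin{proof}
Suppose that $X\notin\cU$. By Lemma \ref{orthogonal} we can choose objects $M_m\in\cM$, for $m\in I$, such that $\Hom_\cK(X,M_m[m])\neq0$ for infinitely many $m$. Consider the functor
\[
H=\prod_{m\in I}\Hom_\cK(-,M_m[m])\Big/\bigoplus_{m\in I}\Hom_\cK(-,M_m[m]).
\]
It is cohomological, since products and direct sums of abelian groups are exact. It vanishes on bounded complexes, since $M_m[m]$ lies in degrees $\leq-m$. By (S3) it factors through $\cS$, so $H(X)$ is a retract of $H(U)$. But $H(X)\neq0$ by construction, whereas $H(U)=0$ by Lemma \ref{orthogonal}. This is a contradiction.
\end{proof}

\begin{Lemma}\label{rigid}
If $X,Y\in\cU$ and $j\notin d\bZ$, then $\Hom_\cS(X,Y[j])=0$.
\end{Lemma}

\begin{proof}
Write a morphism $X\to Y[j]$ as $f\circ s^{-1}$ with $f\colon X'\to Y[j]$ in $\cK$, as in (S2). Then $X'\cong X$ in $\cS$, so $X'\in\cU$ by Lemma \ref{retracts}. For $i\ll0$ we have $Z^{di}(Y)\in\cM$, and $j+1-di$ is a large element of $I$. Hence the composite
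\[
X'\xrightarrow{\ f\ }Y[j]\xrightarrow{\ t_{di}[j]\ }Z^{di}(Y)[j+1-di]
\]
is zero in $\cK$ by Lemma \ref{orthogonal}. Since $t_{di}$ is invertible in $\cS$, we get $f=0$ in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cM$ is $d\bZ$-cluster tilting, for $M\in\cM$ and $m\in I$ we have $\Hom_\cK(M[1],\cM[m])=\Ext^{m-1}_\cE(M,\cM)=0$. Hence Lemma \ref{orthogonal} gives
\begin{equation}\label{inclusion}
\cM[1]\subset\cU.
\end{equation}
By Lemma \ref{truncation}, every object of $\cS$ is isomorphic to $E[1-di]$ for some $E\in\cE$ and $i\in\bZ$. Lemma \ref{resolution}, together with \eqref{inclusion} and $\cU[d]=\cU$, therefore shows that
\[
\cS=\cU*\cU[1]*\cdots*\cU[d-1].
\]
Set $\cW=\cU[1]*\cdots*\cU[d-1]$, understood as $0$ if $d=1$. The equality above says that $\cS=\cU*\cW$, and applying $[1]$ to it gives $\cS=\cW*\cU$. So every $X\in\cS$ fits into triangles
\[
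U\xrightarrow{a}X\xrightarrow{b}W\to U[1]\qquad\text{and}\qquad W'\xrightarrow{b'}X\xrightarrow{a'}U'\to W'[1]
\]
with $U,U'\in\cU$ and $W,W'\in\cW$. Lemma \ref{rigid} implies that $\Hom_\cS(\cU,\cW)=0=\Hom_\cS(\cW,\cU)$. Thus $a$ is a right and $a'$ is a left $\cU$-approximation, and $\cU$ is functorially finite.

If $\Hom_\cS(X,\cU[j])=0$ for $0<j<d$, then $\Hom_\cS(X,\cW)=0$. Hence $b=0$, and $X$ is a retract of $U$. If instead $\Hom_\cS(\cU,X[j])=0$ for $0<j<d$, then $\Hom_\cS(\cW,X)=0$, because $\cU[-j]=\cU[d-j]$. Hence $b'=0$, and $X$ is a retract of $U'$. In both cases $X\in\cU$ by Lemma \ref{retracts}. The reverse inclusions in Definition \ref{def ct} and the $d\bZ$-condition are given by Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eventual}]
The $d\bZ$-condition on $\cM$ was used above only to obtain \eqref{inclusion}, and by Lemma \ref{orthogonal} the hypothesis of the corollary is equivalent to \eqref{inclusion}. So $\cU$ is $d\bZ$-cluster tilting, and hence so is $\cU[-1]$. Every object of $\cU[-1]$ is isomorphic to some $M[di]$ with $M\in\cM$, by Lemma \ref{truncation}. Conversely, all such objects lie in $\cU[-1]$, by \eqref{inclusion}, Lemma \ref{retracts} and $\cU[d]=\cU$.
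\end{proof}

\begin{Remark}
In \cite{Kva21} the subcategory of Theorem \ref{main} is identified with that of Corollary \ref{eventual}. When $Z^n(X)$ denotes the kernel of $X^n\to X^{n+1}$, as it does here, the two differ by the shift $[1]$. Since $[1]$ is an autoequivalence, the theorem holds with either indexing.
\end{Remark}

\end{document}
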